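\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Or}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\no}{\mathfrak n}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\title{Approximation of Miura surfaces by exact origami foldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miura surfaces solve the nonlinear system that arises from the Miura-ori when the cell size tends to zero. We prove that every compact piece of such a surface is a limit of foldings which preserve all edge lengths exactly, with an error of the order of the cell size. The same holds for every parallelogram origami with triangulated panels, provided that one lattice resonance is avoided in the hyperbolic case. For analytic surfaces the result holds locally for every periodic triangulation with a regular mechanism, without any stability assumption.
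\end{abstract}

\maketitle

\section{Introduction}
Origami tessellations are periodic polyhedral surfaces whose faces are rigid and whose edges act as hinges. The best known ones, the Miura-ori and the eggbox pattern, consist of parallelograms and fold through a one-parameter family of periodic states. If each parallelogram may also be creased along a diagonal, as in~\cite{SG13,Wei13}, a large sheet takes on doubly curved shapes. Nassar, Leb\'ee and Monasse derived by a two-scale expansion the partial differential equations which these shapes must satisfy in the limit of small cells~\cite{NLM17,LMN18}. We call the solutions {\em effective surfaces}. For the Miura-ori they are known as {\em Miura surfaces}. The converse problem is to find, for a given effective surface and a small cell size $\eps$, an actual folding of the tessellation close to it. For Miura surfaces this problem is raised in~\cite[Section~5]{Mar22a}.

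The effective equations are by now known for all parallelogram patterns~\cite{NLW22,XTP24}, and their linear counterpart for general periodic surfaces~\cite{NW24,SFSR25}. Existence and computation of Miura surfaces are studied in~\cite{Mar22a,Mar22b}. The closest result on the converse problem is due to Xu, Tobasco and Plucinsky~\cite{XTP24}. From an effective surface of a parallelogram origami, assumed analytic if Poisson's ratio is negative, they construct deformations whose panels are strained by $\Or(\eps^2)$. This suffices to compute an effective elastic energy, but these deformations are not foldings.

Here we construct foldings without any strain. For the Miura-ori, and for all parallelogram patterns with elliptic effective equations, we approximate every effective surface on every compact set. For hyperbolic patterns such as the eggbox we do the same for all smooth effective surfaces which avoid a resonance, namely the states whose characteristics are the diagonals of the period lattice. Analytic effective surfaces are approximated locally without exception. This last result is not restricted to parallelograms: it holds for every periodic triangulation with a regular one-parameter mechanism. We do not prescribe boundary values.

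Two difficulties have to be overcome. First, one combination of the edge equations degenerates as $\eps\to0$. We divide it by $\eps$ in an exact way and obtain a difference system of mixed order. Second, this system may be unstable, so that a row-by-row construction amplifies errors exponentially in $1/\eps$. Unstable schemes can still converge for analytic data, as Dahlquist showed for the wave equation~\cite{Dah54}. In~\cite{Ma05,BM24}, submultiplicative norms built from all difference quotients are used to prove this for certain explicit nonlinear schemes. Our schemes are implicit and have arbitrary stencils. We therefore seek the correction as a polynomial of degree about $1/\eps$ and use a submultiplicative norm in which the lattice shifts are close to the identity. The global results rest on an explicit reduction of the linearized edge equations of a parallelogram pattern to the five-point Laplace or wave operator.

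The results are stated in Section~\ref{secSetting}. The difference system, its limit and its symbols are derived in Section~\ref{secSystem}. We solve it locally in Section~\ref{secLocal} and on compact sets in Section~\ref{secGlobal}. In Section~\ref{secProofs} we return to the foldings and complete the proofs.

\section{From periodic mechanisms to effective surfaces and foldings}\label{secSetting}

\subsection{Mechanisms and effective surfaces}
Let $\cT$ be a locally finite rectilinear triangulation of $\R^2$ which is invariant under $\Z^2$, and let $v_1,\dots,v_n$ represent its vertex orbits. By Euler's formula there are $3n$ edge orbits. For each of them we fix an oriented representative $e$ and a length $\ell_e>0$. A vector $Z=(F_1,F_2,\eta_2,\dots,\eta_n)\in(\R^3)^{n+1}$ defines the {\em periodic placement}
\[
 v_k+m\mapsto m_1F_1+m_2F_2+\eta_k\qquad (m\in\Z^2,\ \eta_1=0).
\]
Its edge vectors $q_e(Z)$ are linear in $Z$. We set $E(Z)=(|q_e(Z)|^2-\ell_e^2)_e\in\R^{3n}$.

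\begin{dfn}
A {\em regular mechanism} is a real-analytic curve $Z(\theta)$ on an open interval with the following properties. A dot denotes $d/d\theta$.
\begin{enumerate}[(M1)]
\item $E(Z(\theta))=0$, all triangles are non-degenerate, and $F_1(\theta),F_2(\theta)$ span $\R^2\times\{0\}$.
\item The map $\theta\mapsto g(\theta)=(F_i\cdot F_j)_{i,j}$ is an embedding. In particular $\dot g\neq0$.
\item The kernel of $DE(Z(\theta))$ is spanned by $\dot Z(\theta)$ and the infinitesimal rotations.
\end{enumerate}
\end{dfn}

\begin{dfn}
Let $\Omega\subset\R^2$ be open and connected. A smooth map $y:\Omega\to\R^3$ is an {\em effective surface} if its first fundamental form is $g(\theta(x))$ for some function $\theta$, and its second fundamental form $b$ satisfies
\begin{equation}\label{eq:eff}
 \dot g_{22}\,b_{11}-2\dot g_{12}\,b_{12}+\dot g_{11}\,b_{22}=0 .
\end{equation}
\end{dfn}

For an effective surface there is a unique field $Q:\Omega\to SO(3)$ with $\partial_jy=QF_j(\theta)$. We put $\eta_k(x)=Q(x)\eta_k(\theta(x))$ and call $U=(y,\eta_2,\dots,\eta_n):\Omega\to\R^{3n}$ the {\em lift} of $y$. It is analytic if $y$ is.

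\subsection{Parallelogram origami}
Let $u_0,u_1,u_0',u_1'\in\R^3$ be such that any three of them are linearly independent, and such that $F_1=u_0+u_1$ and $F_2=u'_0+u'_1$ are linearly independent. We read the indices of these vectors modulo~$2$. A {\em parallelogram origami} has vertices $(i,j)\in\Z^2$, the edge vector $u_i$ from $(i,j)$ to $(i+1,j)$, and the edge vector $u'_j$ from $(i,j)$ to $(i,j+1)$. A period cell consists of four parallelograms, so $n=4$. Each of the four is triangulated by one of its diagonals, chosen arbitrarily. Up to a factor there is exactly one linear relation between the four vectors, and its coefficients are non-zero. We write
\begin{equation}\label{eq:rel}
 a_0u_0+a_1u_1+a'_0u'_0+a'_1u'_1=0,\qquad c=\frac{a'_0a'_1}{a_0a_1}\neq0 .
\end{equation}
The following mechanism is well known, see for example~\cite{XTP24}. We always restrict it to an interval on which the above independence conditions hold.

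\begin{lemma}\label{lemPara}
Up to a rotation, a parallelogram origami belongs to a regular mechanism with parameter $\theta=u_0\cdot u_1$ and $\dot g=2\operatorname{diag}(1,-1/c)$. Thus~\eqref{eq:eff} reads $b_{11}=c\,b_{22}$.
\end{lemma}
\begin{proof}
The edge lengths fix all entries of the Gram matrix of the four vectors except $\theta$ and $\theta'=u'_0\cdot u'_1$. The adjugate of this matrix is a non-zero multiple of the tensor square of $(a_0,a_1,a_0',a_1')$. So the differential of its determinant is a non-zero multiple of $d\theta+c\,d\theta'$. The determinant therefore vanishes along an analytic graph over $\theta$, which consists of positive semidefinite matrices of rank three. This gives (M1), (M2) and the formula for $\dot g$.

Consider an element of $\ker DE$. Let $t_{ij}$ be the difference of the velocities of two opposite edge vectors of the parallelogram $(i,j)$. It is the same for both pairs of opposite edges, and hence orthogonal to $u_i$ and $u'_j$. Periodicity gives $t_{i+1,j}=t_{i,j+1}=-t_{ij}$. So $t_{ij}$ is orthogonal to all four vectors and vanishes. The element is thus a variation of the four vectors. After subtracting a multiple of $\dot Z$ it leaves their Gram matrix unchanged and is an infinitesimal rotation.
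\end{proof}

The Miura-ori has $u_{0,1}=(d,\pm h,0)$ and $u'_{0,1}=(0,d',\pm h')$, so $c=-(h/d')^2<0$. For unit rhombi with angle $\pi/3$ one has $hd'=1/2$, and the effective surfaces are given by
\[
 g_{12}=0,\qquad (4-g_{11})g_{22}=4,\qquad 0<g_{11}<3,\qquad
 \frac{\partial_1^2y}{4-g_{11}}+\frac{\partial_2^2y}{g_{22}}=0 .
\]
The tangential part of the last equation follows from the first two. These are the Miura surfaces of~\cite{LMN18,Mar22b} which are nowhere completely folded or unfolded. The eggbox has $u_{0,1}=(d,0,\pm h)$ and $u'_{0,1}=(0,d',\pm h')$, so $c=(h/h')^2>0$.

\subsection{Exact foldings and their limits}
For $\eps>0$ and $\gamma\in\Z^2$ let $T^\gamma u(x)=u(x+\eps\gamma)$. The two unit shifts are $T_1,T_2$, and $\delta_j=(T_j-1)/\eps$. A map $p$ from the vertices of $\cT$ to $\R^3$ corresponds to a function $U^\eps=(y^\eps,\eta_2^\eps,\dots,\eta_n^\eps)$ on $\eps\Z^2$ by
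\begin{equation}\label{eq:p}
 p(v_k+m)=y^\eps(\eps m)+\eps\,\eta^\eps_k(\eps m),\qquad \eta_1^\eps=0 .
\end{equation}

\begin{dfn}
Let $K\subset\Omega$ be compact. The map $p$ is an {\em $\eps$-folding over $K$} if every edge $e+m$ of every triangle which meets $\eps^{-1}K$ is mapped to a segment of length exactly $\eps\ell_e$. A family of $\eps$-foldings, defined for all small $\eps$, {\em approximates} an effective surface with lift $U$ {\em in $C^l$} if
\[
 |\delta^\alpha(U^\eps-U)|\le C\eps\qquad\text{for }|\alpha|\le l
\]
at all lattice points in a fixed neighborhood of $K$.
\end{dfn}

For $l\geq1$ the vertices then lie within $\Or(\eps)$ of the surface, and the dihedral angles near $x$ differ by $\Or(\eps)$ from those of the state $\theta(x)$. In particular, mountains and valleys are those of the mechanism.

\begin{thm}\label{theoPara}
Let $y:\Omega\to\R^3$ be an effective surface of a parallelogram origami with $c(\theta(x))\ne1$ on $\Omega$. Then for every compact $K\subset\Omega$ and every $l$ there are $\eps$-foldings over $K$ which approximate $y$ in $C^l$. If $\Omega$ is star-shaped, each of them is joined to a periodic state by a continuous path of $\eps$-foldings over $K$.

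In particular, this holds for every effective surface of every Miura-ori.
\end{thm}

A {\em Bloch flex} of a periodic placement is a non-zero complex infinitesimal isometry which the two periods multiply by numbers $\zeta_1,\zeta_2$ of modulus one, with $(\zeta_1,\zeta_2)\neq(1,1)$.

\begin{thm}\label{theoGen}
Let $y:\Omega\to\R^3$ be an effective surface of an arbitrary regular mechanism.
\begin{enumerate}[(a)]
\item If $y$ is analytic, every point of $\Omega$ has a compact neighborhood over which there are $\eps$-foldings that approximate $y$ in $C^l$ for all $l$ simultaneously.
\item If, for all $x\in\Omega$, the form $\dot g(\theta(x))$ is definite and the state $\theta(x)$ has no Bloch flex, then the conclusions of Theorem~\ref{theoPara} hold.
\end{enumerate}
\end{thm}

Both proofs are completed in Section~\ref{secProofs}. Throughout, $C$ denotes constants which do not depend on~$\eps$.

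\section{The edge equations as a lattice system}\label{secSystem}

\subsection{Lattice systems}
Fix integers $0\le s_i\le t_k$, where $i$ and $k$ run through the same finite set. A {\em lattice system} for $U=(U_k)$ has the form
\begin{equation}\label{eq:system}
 \Phi_i^\eps(U):=f_i\big((T^\gamma\delta^\alpha U_k)_{k,\ \gamma\in\Gamma,\ |\alpha|\le t_k-s_i}\big)=0 .
\end{equation}
Here $\Gamma\subset\Z^2$ is finite, and the $f_i$ are real-analytic on open sets and independent of $\eps$. The {\em limit system} $\Phi^0(U)=0$ arises when $T^\gamma\delta^\alpha$ is replaced by $\partial^\alpha$. Let $a_{ik\gamma\alpha}(x)$ be the partial derivatives of $f_i$ along a smooth solution of the limit system. The {\em principal symbol} and the {\em lattice symbol} are
\[
 A_{ik}(x;\xi)=\sum_{\gamma,\ |\alpha|=t_k-s_i}a_{ik\gamma\alpha}(x)\,\xi^\alpha,\qquad
 \widehat A_{ik}(x;\zeta)=\sum_{\gamma,\ |\alpha|=t_k-s_i}a_{ik\gamma\alpha}(x)\,\zeta^\gamma(\zeta-1)^\alpha ,
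\]
where $\zeta-1=(\zeta_1-1,\zeta_2-1)$. The polynomial $\det A(x;\cdot)$ is homogeneous of degree $\mu=\sum t_k-\sum s_i$.

\subsection{Derivation of the lattice system}
The set $\cM=\{QZ(\theta):Q\in SO(3)\}$ is an analytic submanifold of dimension four. By (M3), $DE$ has rank $3n-1$ along $\cM$, and its kernel is the tangent space. Its cokernel is described by the classical correspondence between infinitesimal foldings and self-stresses, see~\cite{Glu75,MCTSR20}.

At the point $QZ(\theta)$ we write $\dot q_e=q_e(Q\dot Z)$. Each triangle $f$ has an angular velocity $\omega_f$ with $\dot q_e=\omega_f\times q_e$ on its three sides. If $f$ and $f'$ lie to the left and right of $e$, then $\omega_f-\omega_{f'}=\sigma_eq_e$ with analytic functions $\sigma_e(\theta)$. The vector $\sigma=(\sigma_e)$ is not zero, since otherwise $\dot Z$ would be a rotation and $\dot g=0$. Let $\sum'$ denote the sum over representatives $f$ of the triangle orbits and over the three sides $\pm(e+m)$ of the oriented boundary of $f$. For arbitrary vectors $Y_e$ we have
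\begin{equation}\label{eq:sigma}
 \sum_e\sigma_e\,q_e\cdot Y_e=\sideset{}{'}\sum\pm\,\omega_f\cdot Y_e .
\end{equation}
This vanishes if the $Y_e$ are the edge vectors of a periodic placement. So $\sigma$ spans the cokernel of $DE$.

\begin{lemma}\label{lemLambda}
Near $\cM$ there is an invertible analytic $3n\times3n$ matrix $\Lambda(Z)$ whose last row $\sigma(Z)$ extends $\sigma$ and satisfies $\sigma(Z)\cdot E(Z)=0$ identically.
\end{lemma}
\begin{proof}
Let $Z'$ be the point of $\cM$ nearest to $Z$, and $\theta$ its parameter. As $E$ is quadratic,
\[
 E(Z)=DE\big(\tfrac12(Z+Z')\big)(Z-Z').
\]
Hence $E(Z)$ lies in the image of the normal space of $\cM$ at $Z'$ under $DE(\frac12(Z+Z'))$. Near $\cM$ this image is a hyperplane which depends analytically on $Z$. Let $\sigma(Z)$ be the projection of $\sigma(\theta)$ onto its normal line. For the other rows take an analytic basis of $\sigma(\theta)^\perp$, which exists because $\theta$ ranges over an interval.
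\end{proof}

For a function $U=(y,\eta)$ set $Z^\eps=(\delta_1y,\delta_2y,\eta)$. If $e$ runs from $v_j+\gamma$ to $v_k+\gamma'$, then under~\eqref{eq:p} the edge $e+m$ has the edge vector $\eps X_e(\eps m)$, where
\[
 X_e=\eps^{-1}(T^{\gamma'}-T^\gamma)y+T^{\gamma'}\eta_k-T^\gamma\eta_j .
\]
The edge equations are $\cE:=(|X_e|^2-\ell_e^2)_e=0$. By telescoping along a lattice path, $X_e$ is a fixed linear function of finitely many shifts of $Z^\eps$, and it becomes $q_e(Z^\eps)$ when the shifts are dropped. Therefore $X_e=q_e(Z^\eps)+\eps W_e$, where $W_e$ is a fixed linear function of shifts of $\delta_1Z^\eps$ and $\delta_2Z^\eps$.

Let $\Phi^\eps_1,\dots,\Phi^\eps_{3n-1}$ be the first $3n-1$ components of $\Lambda(Z^\eps)\cE$. We divide the last component by $\eps$ and obtain from Lemma~\ref{lemLambda}
\begin{equation}\label{eq:last}
 \Phi^\eps_{3n}:=\frac1\eps\,\sigma(Z^\eps)\cdot\cE=\sum_e\sigma_e(Z^\eps)\,\big(X_e+q_e(Z^\eps)\big)\cdot W_e .
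\end{equation}
This is a lattice system, which we call the {\em folding system}. Its weights are $t_k=2$ for the components of $y$, $t_k=1$ for those of $\eta$, $s_i=1$ for $i<3n$, and $s_{3n}=0$. Wherever $Z^\eps$ is near $\cM$, it is equivalent to the edge equations.

\subsection{Consistency of the folding system}
For parallelogram patterns the limit equation below is the one obtained in~\cite{NLW22,XTP24}. Its linear version for general periodic surfaces appears in~\cite{NW24,SFSR25}.

\begin{lemma}\label{lemConsist}
Let $U=(y,\eta)$ be smooth near $x$ and let $Z=(\partial_1y,\partial_2y,\eta)$. Assume that $Z(x)\in\cM$ and that $\partial_1Z(x)$, $\partial_2Z(x)$ are tangent to $\cM$. Then at $x$ we have $\Phi^0_i(U)=0$ for $i<3n$ and
\[
 \Phi^0_{3n}(U)=-(\det g)^{-1/2}\big(\dot g_{22}b_{11}-2\dot g_{12}b_{12}+\dot g_{11}b_{22}\big).
\]
In particular, the lift of an effective surface solves the limit system.
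\end{lemma}
\begin{proof}
The first claim follows from $E(Z(x))=0$. By tangency there are $\varpi_j\in\R^3$ and $\lambda_j\in\R$ with $\partial_jq_e=\varpi_j\times q_e+\lambda_j\dot q_e$ at $x$. Expand $X_e(x)=q_e+\eps Y_e+\Or(\eps^2)$. The limit of~\eqref{eq:last} is then $2\sum_e\sigma_eq_e\cdot Y_e$.

The vectors $\pm X_e(x+\eps m)$ along the boundary of a triangle sum to zero. So do their first-order terms $\pm(Y_e+\sum_jm_j\partial_jq_e)$. With~\eqref{eq:sigma} and $\dot q_e=\omega_f\times q_e$ we obtain
\[
 \Phi^0_{3n}(U)=-2\sum_j\sideset{}{'}\sum\pm\, m_j\,\omega_f\cdot(\varpi_j\times q_e)
 =2\sum_j\varpi_j\cdot\sideset{}{'}\sum\pm\, m_j\,\dot q_e .
\]
Let $\psi:\R^2\to\R^3$ be the piecewise affine extension of the periodic placement $Q\dot Z$, and write $\dot F_1,\dot F_2$ for its periods. Each edge orbit occurs twice in $\sum'$, with opposite signs, and $d\psi$ is periodic. Hence Stokes' theorem gives
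\[
 \sideset{}{'}\sum\pm\, m_j\,\dot q_e=\sideset{}{'}\sum\pm\int_{e+m}x_j\,d\psi=\int_{\R^2/\Z^2}dx_j\wedge d\psi .
\]
This equals $\dot F_2$ for $j=1$ and $-\dot F_1$ for $j=2$. Thus $\Phi^0_{3n}(U)=2(\varpi_1\cdot\dot F_2-\varpi_2\cdot\dot F_1)$.

Let $F_k=\partial_ky(x)$ and let $\no$ be the unit normal in the direction of $F_1\times F_2$. The $\dot F_k$ are tangential by (M1), so $b_{jk}=\no\cdot(\varpi_j\times F_k)$. Every tangential vector $X$ therefore satisfies
\[
 \sqrt{\det g}\;\varpi_j\cdot X=b_{j2}\,(X\cdot F_1)-b_{j1}\,(X\cdot F_2).
\]
Inserting $X=\dot F_2$ for $j=1$ and $X=\dot F_1$ for $j=2$, and using $b_{12}=b_{21}$, gives the formula.
\end{proof}

\subsection{The symbols of the folding system}
Let $\cR(Z;\zeta)$ be the {\em rigidity matrix} of $Z\in\cM$. It is obtained by linearizing $\cE$ for $\eps=1$ at the periodic placement $Z$ and replacing $T^\gamma$ by $\zeta^\gamma$. The Bloch flexes correspond to its null vectors.

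\begin{lemma}\label{lemSymbol}
Along the lift of an effective surface we have $\widehat A(x;\zeta)=\Lambda(Z(x))\cR(Z(x);\zeta)$. For $\xi\in\R^2$ the matrix $A(x;\xi)$ is invertible if
\begin{equation}\label{eq:nonchar}
 \dot g_{22}\xi_1^2-2\dot g_{12}\xi_1\xi_2+\dot g_{11}\xi_2^2\neq0 .
\end{equation}
\end{lemma}
\begin{proof}
The coefficients of top order depend only on $Z(x)$. So they may be computed at the periodic placement $Z(x)$. There $\cE=0$ and $W_e=0$, so the linearization of $\Phi^1$ has no other terms and equals $\Lambda\,D\cE$. This proves the first claim.

Let $(\hat y,\hat\eta)\in\ker A(x;\xi)$ and $\hat Z=(\xi_1\hat y,\xi_2\hat y,\hat\eta)$. The first $3n-1$ rows give $DE\,\hat Z=0$, so $\hat Z$ is tangent to $\cM$. The corresponding variation of $g$ is
\[
 \xi_i\,\hat y\cdot F_j+\xi_j\,\hat y\cdot F_i=\lambda\dot g_{ij}
\]
for some $\lambda$. Evaluating both quadratic forms on $(-\xi_2,\xi_1)$ gives $\lambda=0$. Hence $\hat y$ is normal and $\hat Z$ is an infinitesimal rotation. The last limit equation is linear in $\partial_1Z,\partial_2Z$. So the last row is given by Lemma~\ref{lemConsist} with $\partial_jZ=\xi_j\hat Z$, that is, with $b_{jk}=\xi_j\xi_k\,\hat y\cdot\no$. It follows that $\hat y=0$. The rotation thus fixes $F_1$ and $F_2$, and $\hat Z=0$.
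\end{proof}

For parallelogram origami we define
\[
 \Box(\zeta)=(\zeta_1-2+\zeta_1^{-1})-c\,(\zeta_2-2+\zeta_2^{-1}).
\]
The Bloch modes of the Miura-ori were computed in~\cite{ESS15}, and vertex and face amplitudes like those below are used in~\cite{MPR22}. We need the following statement on the whole inverse matrix.

\begin{lemma}\label{lemFactor}
For a parallelogram origami there is a matrix $\widehat B(x;\zeta)$ of Laurent polynomials with $\widehat A\widehat B=\Box\cdot I$. Its coefficients are smooth functions of $Z(x)$, and $\widehat B_{ki}$ vanishes at $\zeta=(1,1)$ to order at least $2+s_i-t_k$.
\end{lemma}
\begin{proof}
We first show that $\Box\,\cR^{-1}$ is a Laurent polynomial. By the linearized parallelogram law, the rows of the two diagonals of a parallelogram add up to the sum of the rows of its sides. Changing a diagonal thus multiplies $\cR$ by a matrix which is invertible over the Laurent polynomials. So we may assume that all diagonals join $(i,j)$ to $(i+1,j+1)$.

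Up to constant invertible factors, $\cR(\zeta^{-1})^T$ is the symbol of the map from edge stresses to vertex forces. Let $h_{ij}$, $h'_{ij}$, $d_{ij}$ be the stresses on the edges from $(i,j)$ to $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$. The force at $(i,j)$ is
\[
 (h_{ij}+d_{ij})u_i-(h_{i-1,j}+d_{i-1,j-1})u_{i-1}+(h'_{ij}+d_{ij})u'_j-(h'_{i,j-1}+d_{i-1,j-1})u'_{j-1}.
\]
Write $\equiv$ for equality up to a finite linear combination of components of nearby forces, with periodic coefficients. Put $w_{ij}=(h_{ij}+d_{ij})/a_i$. Subtracting $w_{ij}$ times~\eqref{eq:rel} from the force leaves a combination of three independent vectors. Hence
\[
 h_{i-1,j}+d_{i-1,j-1}\equiv-a_{i-1}w_{ij},\qquad h'_{ij}+d_{ij}\equiv a'_jw_{ij},\qquad h'_{i,j-1}+d_{i-1,j-1}\equiv-a'_{j-1}w_{ij}.
\]
Eliminating $h$ and $h'$ gives
\begin{equation}\label{eq:dw}
 d_{ij}-d_{i,j-1}\equiv a_i(w_{ij}+w_{i+1,j}),\qquad d_{ij}-d_{i-1,j}\equiv a'_j(w_{ij}+w_{i,j+1}).
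\end{equation}
Let $(Hw)_i=a_i(w_i+w_{i+1})-a_{i-1}(w_{i-1}+w_i)$ act on the first index, and let $H'$ be the analogous operator with $a'_j$ on the second index. Computing the mixed difference of $d$ from~\eqref{eq:dw} in two ways gives $Hw\equiv H'w$. The two operators commute, so $H^2w\equiv H'^2w$. From $a_{i+1}=a_{i-1}$ we get
\[
 (Hw)_i+(Hw)_{i+1}=a_{i+1}(w_{i+2}+w_{i+1}-w_i-w_{i-1}),\qquad (H^2w)_i=a_0a_1(w_{i+2}-2w_i+w_{i-2}).
\]
A period shifts an index by two, so this means $\Box(T)w\equiv0$.

By~\eqref{eq:dw}, the operator $(T_\nu-1)\Box(T)$ annihilates $d$ modulo forces for $\nu=1,2$. It then also annihilates $h$ and $h'$. Thus $(\zeta_\nu-1)\Box\cdot I=B_\nu(\zeta)\cR(\zeta^{-1})^T$ with Laurent polynomial matrices $B_\nu$. In particular $\det\cR\not\equiv0$ and $(\zeta_2-1)B_1=(\zeta_1-1)B_2$. So $B_1$ is divisible by $\zeta_1-1$, which proves our first claim.

By Lemma~\ref{lemSymbol}, $\widehat B=\Box\,\widehat A^{-1}$ is a Laurent polynomial, and
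\[
 \widehat B_{ki}\det\widehat A=\Box\cdot(\adj\widehat A)_{ki}.
\]
This identity bounds the degrees of $\widehat B$ uniformly. Its coefficients can therefore be recovered locally from its values at finitely many fixed $\zeta$ with $\det\widehat A\ne0$, and so they are smooth. Finally, $\det\widehat A$ vanishes at $(1,1)$ to order exactly $\mu$ because $\det A\not\equiv0$, while the right side vanishes to order at least $2+\mu+s_i-t_k$.
\end{proof}

\section{$C^\infty$-approximation of analytic solutions}\label{secLocal}
In this section we consider an arbitrary lattice system~\eqref{eq:system}. Nothing is assumed about its lattice symbol.

\begin{thm}\label{theoCK}
Let $U$ be an analytic solution of $\Phi^0(U)=0$ near $x_0$ with $\det A(x_0;\cdot)\not\equiv0$. Then there are a disc around $x_0$ and, for all small $\eps$, lattice functions $U^\eps$ such that at all lattice points of the disc
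\[
 \Phi^\eps(U^\eps)=0\qquad\text{and}\qquad|\delta^\beta(U^\eps-U)|\le C_\beta\,\eps\quad\text{for all }\beta .
\]
\end{thm}

\subsection{Norms on Newton series and their properties}
Let $0<r_0,\kappa\le1/4$ be constants to be chosen later. We put
\[
 R=\lceil r_0/\eps\rceil,\qquad r=\eps R,\qquad N=\lfloor\kappa R\rfloor ,
\]
and take $\eps$ small in terms of $r_0$ and $\kappa$. Let $z$ be a lattice point nearest to $x_0-\frac13\kappa r_0(1,1)$. For each of finitely many integers $t\ge0$, let $\cA_t$ be the algebra of real functions on the triangle
\[
 \{z+\eps m:\ m\in\Z_{\ge0}^2,\ |m|=m_1+m_2\le N+t\}.
\]
This triangle contains all lattice points within distance $\kappa r_0/5$ of $x_0$. Each $u\in\cA_t$ has a Newton series
\begin{equation}\label{eq:newton}
 u(z+\eps m)=\sum_{|\alpha|\le N+t}u_\alpha\binom m\alpha,\qquad u_\alpha=\eps^{|\alpha|}\delta^\alpha u(z).
\end{equation}
We extend $u$ to the whole lattice by this formula, so that all shifts act on $\cA_t$. Products are always taken pointwise on the triangle. For a constant $\tau\ge1$ we define
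\[
 \|u\|_t=\sum_{|\alpha|\le N+t}|u_\alpha|\,\tau^{\alpha_2}\binom R{|\alpha|}(1+|\alpha|)^t .
\]
All degrees that occur are at most $R/2$. Vandermonde's identity gives $\binom m\alpha\le\binom{|m|}{|\alpha|}$, so $|u|\le\|u\|_t$ on the triangle. Restriction from $\cA_t$ to $\cA_s$, $s\le t$, deletes coefficients and does not increase the norm. We write $D_j=r\delta_j$.

\begin{lemma}\label{lemNorm}
The following hold with constants independent of $r_0$, $\kappa$ and $\eps$.
\begin{enumerate}[(1)]
\item $\|uv\|_t\le\|u\|_t\|v\|_t$.
\item $\|D_ju\|_{t-1}\le2\|u\|_t$ for $t\geq1$.
\item $\|T^\gamma u-u\|_t\le C\kappa\|u\|_t$ for $\gamma\in\Gamma$.
\item If $u$ is holomorphic on a fixed polydisc around $x_0$ and $r_0$ is small, then $\|u-u(z)\|_t\le Cr\sup|u|$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to check (1)--(3) on the basis functions $\binom m\alpha$. Counting pairs of subsets by their union and intersection gives
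\begin{equation}\label{eq:prod}
 \binom m\alpha\binom m\beta=\sum_{\iota\le\alpha,\beta}\binom{\alpha+\beta-\iota}{\alpha}\binom\alpha\iota\binom m{\alpha+\beta-\iota}.
\end{equation}
Terms of degree above $N+t$ vanish on the triangle. Let $a=|\alpha|$ and $b=|\beta|$. By Vandermonde's identity the coefficients with $|\iota|=j$ add up to at most $\binom{a+b-j}a\binom aj$. The one-variable case of~\eqref{eq:prod} at $m=R$ reads
\[
 \sum_j\binom{a+b-j}a\binom aj\binom R{a+b-j}=\binom Ra\binom Rb .
\]
Since $\tau\ge1$ and $1+a+b-j\le(1+a)(1+b)$, this proves (1).

The operator $T_j-1$ maps a basis function of degree $a$ to one of degree $a-1$ or to zero, and $\binom R{a-1}/\binom Ra\le2a/R$. As $D_j=R(T_j-1)$, this gives (2). It also gives $\|T_j-1\|\le3\kappa$ on $\cA_t$. Now (3) follows, using a Neumann series for $T_j^{-1}$.

In (4), the difference quotient $\delta^\alpha u(z)$ is a mean value of $\partial^\alpha u$ near $x_0$. Cauchy's estimate gives $|u_\alpha|\le\alpha!\,(C\eps)^{|\alpha|}\sup|u|$, and we conclude with $\binom Ra\le R^a/a!$.
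\end{proof}

\begin{lemma}\label{lemInv}
There is a $\tau$ such that $A(x_0;D):\bigoplus_k\cA_{t_k}\to\bigoplus_i\cA_{s_i}$ has a right inverse $G$ with $\|G\|\le C_0$. Both $\tau$ and $C_0$ are independent of $r_0$, $\kappa$ and $\eps$.
\end{lemma}
\begin{proof}
Write $P(\xi)=\det A(x_0;\xi)=\sum_{|\alpha|=\mu}c_\alpha\xi^\alpha$. Among the indices with $c_\alpha\neq0$ let $\beta$ have the smallest second entry. Define $J:\cA_t\to\cA_{t+\mu}$ by $J\binom m\iota=R^{-\mu}\binom m{\iota+\beta}$. Since $\binom R{a+\mu}/\binom Ra\le R^\mu/(a+1)^\mu$, we have $\|J\|\le\tau^\mu(1+\mu)^{t+\mu}$.

Clearly $D^\beta J=1$. For every other $\alpha$ with $c_\alpha\ne0$, the operator $D^\alpha J$ maps $\binom m\iota$ to $\binom m{\iota+\beta-\alpha}$ or to zero. It preserves the degree and lowers the second index, so its norm is at most $1/\tau$. For large $\tau$ we get $\|c_\beta^{-1}P(D)J-1\|\le1/2$. So $P(D)$ has uniformly bounded right inverses $\cA_{s_i}\to\cA_{s_i+\mu}$. We obtain $G$ by composing them with $\adj A(x_0;D)$. The $(k,i)$ entry of this matrix is zero or homogeneous of degree $\mu+s_i-t_k$, so it is bounded by Lemma~\ref{lemNorm}~(2).
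\end{proof}

\subsection{Existence of a lattice solution}
We make the ansatz $U^\eps_k=U_k+r^{t_k}V_k$, where $V_k\in\cA_{t_k}$ is extended by~\eqref{eq:newton}. The arguments of $f_i$ are then
\[
 T^\gamma\delta^\alpha U_k+r^{t_k-|\alpha|}\,T^\gamma D^\alpha V_k,\qquad|\alpha|\le t_k-s_i .
\]
We restrict them to the triangle of $\cA_{s_i}$. The first summands are holomorphic and bounded on a fixed polydisc, uniformly in $\eps$. By Lemma~\ref{lemNorm}, each argument thus differs in norm from the constant $\partial^\alpha U_k(x_0)$ by at most $C(r+\|V\|)$. If this is small, the power series of $f_i$ and of its derivatives converge in $\cA_{s_i}$, and their sums are the pointwise compositions. Hence
\[
 \Psi_i(V)=r^{-s_i}\,\Phi^\eps_i(U^\eps)\in\cA_{s_i}
\]
is a smooth function of $V$, and
\[
 D\Psi_i(V)V'=\sum_{k,\gamma,\alpha}\tilde a_{ik\gamma\alpha}\;r^{t_k-s_i-|\alpha|}\,T^\gamma D^\alpha V'_k,
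 \qquad\|\tilde a_{ik\gamma\alpha}-a_{ik\gamma\alpha}(x_0)\|_{s_i}\le C(r+\|V\|).
\]
The terms of lower order carry a factor $r$, and the shifts differ from the identity by $\Or(\kappa)$. For $\|V\|\le\rho$ it follows that
\[
 \|D\Psi(V)-A(x_0;D)\|\le C(r+\kappa+\rho),
\]
with $C$ independent of $r_0$, $\kappa$ and $\rho$. We now fix these three numbers so that the right side is at most $1/(2C_0)$.

The function $\Phi^\eps(U)$ is holomorphic and of size $\Or(\eps)$ on a fixed polydisc, because $\Phi^0(U)=0$. So $\|\Psi(0)\|\le C\eps$ by Lemma~\ref{lemNorm}~(4). The map $w\mapsto w-\Psi(Gw)$ has Lipschitz constant $1/2$ on the ball of radius $\rho/C_0$, and for small $\eps$ it maps this ball to itself. Its fixed point gives $V=Gw$ with
\begin{equation}\label{eq:V}
 \Psi(V)=0\qquad\text{and}\qquad\|V\|\le C\eps .
\end{equation}
Thus $\Phi^\eps(U^\eps)=0$ at all points $z+\eps m$ with $m\ge0$ and $|m|\le N$.

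\subsection{Convergence of all difference quotients}
At these points we have
\[
 \delta^\beta V_k(z+\eps m)=\eps^{-|\beta|}\sum_{\alpha\geq\beta}(V_k)_\alpha\binom m{\alpha-\beta}.
\]
With $a=|\alpha|$ and $b=|\beta|$ we estimate
\[
 \eps^{-b}\binom m{\alpha-\beta}\le\eps^{-b}\binom N{a-b}\le\eps^{-b}\,2^{b-a}\binom R{a-b}\le2^{b-a}\Big(\frac{2a}r\Big)^b\binom Ra\le C_\beta\binom Ra .
\]
Hence $|\delta^\beta V_k|\le C_\beta\|V\|$. Together with~\eqref{eq:V} this proves Theorem~\ref{theoCK}. \qed

\section{Approximation on compact sets}\label{secGlobal}
We return to the folding system. Let $U$ be the lift of an effective surface, and assume that one of the following conditions holds on all of $\Omega$.
\begin{itemize}
\item[(E)] The form $\dot g(\theta(x))$ is definite, and the state $\theta(x)$ has no Bloch flex.
\item[(H)] The pattern is a parallelogram origami, $c(\theta(x))>0$ and $c(\theta(x))\neq1$.
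\end{itemize}

\begin{thm}\label{theoGlobal}
Assume {\rm(E)} or {\rm(H)}. For every compact $K\subset\Omega$, every $l$ and all small $\eps$ there is a lattice function $U^\eps$ such that $\Phi^\eps(U^\eps)=0$ and $|\delta^\alpha(U^\eps-U)|\le C\eps$ for $|\alpha|\le l$ at all lattice points of~$K$.
\end{thm}

\subsection{Discrete Sobolev norms and the linearized system}
From now on $\|\cdot\|_s$, $s\in\Z$, denotes the norm of the discrete Sobolev space $H^s$ on $\eps\Z^2$,
\[
 \|u\|_s^2=\int_{[-\pi/\eps,\pi/\eps]^2}(1+|\xi|^2)^s|\hat u(\xi)|^2\,d\xi,\qquad\hat u(\xi)=\eps^2\sum_xu(x)e^{-ix\cdot\xi}.
\]
We use some standard facts, all uniform in $\eps$. For $s\ge0$ the norm is equivalent to $\sum_{|\alpha|\le s}\|\delta^\alpha u\|_0$. For $s\geq2$ it bounds $\sup|u|$ and is submultiplicative, both up to constants. For $a\in C_c^\infty(\R^2)$ and all $s$,
\begin{equation}\label{eq:sob}
 \eps\|u\|_{s+1}\le C\|u\|_s,\qquad\|au\|_s\le\sup|a|\,\|u\|_s+C_a\|u\|_{s-1}.
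\end{equation}
The second estimate follows by commuting $a$ with the periodically extended Fourier weight and using Peetre's inequality. By the first one, terms with coefficients of size $\Or(\eps)$ count as terms of one order less.

Let $\cX_l=\bigoplus_kH^{l+t_k}$ and $\cY_l=\bigoplus_iH^{l+s_i}$. Let $\cY_l(K)$ be the space of restrictions to $K\cap\eps\Z^2$ with the quotient norm. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $K$, and now set $\Psi(V)=\chi\,\Phi^\eps(U+V)$. We expand the $f_i$ in power series around the arguments given by $U$ and use submultiplicativity. This shows that for $l\ge2$ the map $\Psi$ is smooth from a fixed ball in $\cX_l$ to $\cY_l$, with
\begin{equation}\label{eq:Psi}
 \|\Psi(0)\|_{\cY_l}\le C\eps,\qquad\|D^2\Psi(V)\|\le C .
\end{equation}

\begin{lemma}\label{lemRight}
Let $l\ge2$ and $\|V\|_{\cX_{l+2}}=\Or(\eps)$. For small $\eps$ the operator $D\Psi(V):\cX_l\to\cY_l(K)$ has a right inverse $G$ with
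\[
 \|Gw\|_{\cX_{l-1}}\le C\|w\|_{\cY_l(K)},\qquad\text{and hence}\qquad\|Gw\|_{\cX_l}\le\frac C\eps\|w\|_{\cY_l(K)} .
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lemRight} in the elliptic case}
Assume (E). By Lemma~\ref{lemSymbol}, $A(x;\xi)$ is invertible for real $\xi\ne0$. So the limit system is elliptic in the sense of Douglis and Nirenberg. We use two classical results on such systems. Smooth solutions of analytic elliptic systems are analytic~\cite{Mor58}. Distribution solutions of homogeneous linear elliptic systems with smooth coefficients are smooth~\cite[Section~10.6]{Hor63}. In particular $U$ is analytic, and so are the coefficients of the linearization $L_0$ of $\Phi^0$ at $U$. Thus the elliptic system $L_0^*\varphi=0$ has no non-zero distribution solution with compact support in $\Omega$.

Let $L=D\Psi(0)$. For lattice functions $\varphi$ supported in $K$ we first show
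\begin{equation}\label{eq:ell}
 \|\varphi\|_{\cY_l^*}\le C\big(\|L^*\varphi\|_{\cX_l^*}+\|\varphi\|_{\cY_{l+1}^*}\big);
\end{equation}
compare~\cite{BS83}. Consider the matrix with entries $|\vartheta|^{s_i-t_k}\widehat A_{ik}(x;e^{i\vartheta})$ for $x\in K$ and $0\ne\vartheta\in[-\pi,\pi]^2$. It is bounded, and it is invertible because there is no Bloch flex. As $\vartheta\to0$ it equals $A(x;i\vartheta/|\vartheta|)+\Or(|\vartheta|)$. So its inverse is uniformly bounded. With $\vartheta=\eps\xi$ this gives~\eqref{eq:ell} for the principal part of $L$ with coefficients frozen at any $x\in K$. The frequencies $|\xi|\le1$ are covered by the last term.

Now let $\varphi$ be supported in a small disc around $x$. By~\eqref{eq:sob}, unfreezing the coefficients and adding the terms of lower order costs a small multiple of $\|\varphi\|_{\cY_l^*}$ and a multiple of $\|\varphi\|_{\cY^*_{l+1}}$. So~\eqref{eq:ell} holds on such discs. The commutator of $L$ with a smooth function has lower order by the discrete Leibniz rule. A finite partition of unity therefore gives~\eqref{eq:ell} in general.

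Next we claim that the last term in~\eqref{eq:ell} can be dropped for small $\eps$. Otherwise there are $\eps\to0$ and $\varphi_\eps$ supported in $K$ with $\|\varphi_\eps\|_{\cY_l^*}=1$ and $\|L^*\varphi_\eps\|_{\cX_l^*}\to0$. Pairing with $\chi e^{-ix\cdot\xi}$ and $x_j\chi e^{-ix\cdot\xi}$ shows that $\hat\varphi_\eps$ and its gradient are locally bounded. So along a subsequence $\hat\varphi_\eps$ converges locally uniformly, and the measures with masses $\eps^2\varphi_\eps(x)$ converge to a distribution $\varphi$ supported in $K$. By~\eqref{eq:ell}, the norms $\|\varphi_\eps\|_{\cY_{l+1}^*}$ are bounded below. The frequencies $|\xi|\ge M$ contribute at most $C/M$ to them, so $\varphi\ne0$. But every test function $W$ satisfies $\langle\varphi,L_0W\rangle=\lim\langle\varphi_\eps,LW\rangle=0$. This is a contradiction.

The dual of $\cY_l(K)$ consists of the elements of $\cY_l^*$ supported in $K$. So by the claim, $L:\cX_l\to\cY_l(K)$ is onto and its right inverse of minimal norm is uniformly bounded. Since $D\Psi(V)-L=\Or(\eps)$ by~\eqref{eq:Psi}, a Neumann series completes the proof. \qed

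\subsection{Proof of Lemma~\ref{lemRight} in the hyperbolic case}
Assume (H). If $c>1$, we exchange the roles of $x_1$ and $x_2$ and replace $\Box$ by $-\Box/c$. So let $0<c<1$. We modify $c$ away from $K$ to a smooth function on $\R^2$ with values in $(0,1)$ which is constant outside a compact set. Put
\[
 \Box^\eps=T_1^{-1}\delta_1^2-T_2^{-1}\delta_2\,c\,\delta_2 .
\]
For compactly supported $w$ let $u=(\Box^\eps)^{-1}w$ be the solution of $\Box^\eps u=w$ which vanishes for very negative $x_1$. It is computed row by row.

Write $u^j=u(j\eps,\cdot)$, and use the scalar product of $\ell^2(\eps\Z)$ to define the energy
\[
 \mathsf E_j=\|\delta_1u^j\|^2+\langle c^j\delta_2u^j,\delta_2u^{j+1}\rangle
 =\|\delta_1u^j\|^2-\frac{\eps^2}4\big\|\sqrt{c^j}\,\delta_2\delta_1u^j\big\|^2+\frac14\big\|\sqrt{c^j}\,\delta_2(u^j+u^{j+1})\big\|^2 .
\]
Since $\|\eps\delta_2\|\le2$ and $\max c<1$, it is comparable to $\|\delta_1u^j\|^2+\|\delta_2u^j\|^2+\|\delta_2u^{j+1}\|^2$. Multiplying the equation by $u^{j+1}-u^{j-1}$ gives
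\[
 \mathsf E_j-\mathsf E_{j-1}=\eps\langle w^j,\delta_1u^j+\delta_1u^{j-1}\rangle+\langle(c^j-c^{j-1})\delta_2u^{j-1},\delta_2u^j\rangle .
\]
Hence $\mathsf E_j^{1/2}\le(1+C\eps)\mathsf E_{j-1}^{1/2}+C\eps\|w^j\|$. We iterate this inequality, use $u^j=\eps\sum_{i<j}\delta_1u^i$, and apply Young's inequality for convolutions. In the norms $\|u\|_{s,\lambda}=\sum_{|\alpha|\le s}\|e^{-\lambda x_1}\delta^\alpha u\|_0$ we obtain the case $s=0$ of
\begin{equation}\label{eq:energy}
 \|u\|_{s+1,\lambda}\le\frac{C_s}\lambda\|w\|_{s,\lambda}\qquad\text{for }\lambda_s\le\lambda\le1/\eps .
\end{equation}
For $s>0$ we apply this case to $\delta^\alpha u$ with $|\alpha|\le s$. The commutator $[\Box^\eps,\delta^\alpha]$ has order at most $s+1$ and is absorbed if $\lambda_s$ is large.

With $\widehat B$ from Lemma~\ref{lemFactor} define the difference operators $B_{ki}=\chi\,\eps^{t_k-s_i-2}\widehat B_{ki}(x;T)$, where the coefficients stand to the left. By the order of vanishing of $\widehat B_{ki}$, this is a sum of terms $a(x)T^\gamma\delta^\alpha$ with smooth $a$ and $|\alpha|=2+s_i-t_k$. So $B:\cY_{l+1}\to\cX_{l-1}$ is uniformly bounded. Let $\chi'$ be a cut-off function which equals $1$ on $K$ and is supported in a small neighborhood of $K$, and set
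\[
 S=\chi'\,\big(D\Psi(V)B-\Box^\eps I\big).
\]
By the assumption on $V$, the coefficients in row $i$ of $D\Psi(V)$ differ from $\chi a_{ik\gamma\alpha}$ by $\Or(\eps)$, together with their difference quotients up to order $l+s_i$. We expand $S$ by the discrete Leibniz rule and use $\eps\delta_j=T_j-1$ in these error terms. The terms of top order cancel because $\widehat A\widehat B=\Box\cdot I$. Hence $S_{ii'}$ is a difference operator of order at most $1+s_{i'}-s_i$ with a fixed stencil, and its coefficients have bounded difference quotients up to order $l+s_i$.

So $S:\cY_{l+1}\to\cY_l$ is bounded in the weighted norms, uniformly for $\lambda\le1/\eps$. By~\eqref{eq:energy} we can fix $\lambda$ such that $S(\Box^\eps)^{-1}$ has weighted norm at most $1/2$ on the elements of $\cY_l$ supported in $\operatorname{supp}\chi'$. Given $w\in\cY_l(K)$, let $\tilde w$ be $\chi'$ times its extension of minimal norm, and put
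\[
 Gw=B\,(\Box^\eps)^{-1}\big(1+S(\Box^\eps)^{-1}\big)^{-1}\tilde w .
\]
Then $D\Psi(V)Gw=w$ on $K$. The required bound follows because the weight is bounded above and below near $\operatorname{supp}\chi$. \qed

\subsection{Solution of the nonlinear system}
To compensate for the factor $1/\eps$ in Lemma~\ref{lemRight}, we first improve the approximate solution, as in~\cite{Str64}. All values of $\Psi$ are now restricted to $K$. Let $G_j$ be the right inverse of $D\Psi(0)$ on $\cY_j(K)$, and set
\[
 V_1=-G_{l+4}\Psi(0),\qquad V_2=V_1-G_{l+3}\Psi(V_1).
\]
Lemma~\ref{lemRight}, \eqref{eq:Psi} and Taylor's formula give successively
\[
 \|V_1\|_{\cX_{l+3}}\le C\eps,\quad\|\Psi(V_1)\|_{\cY_{l+3}(K)}\le C\eps^2,\quad\|V_2-V_1\|_{\cX_{l+2}}\le C\eps^2,\quad\|\Psi(V_2)\|_{\cY_{l}(K)}\le C_1\eps^3 .
\]
Let $G$ be the right inverse of $D\Psi(V_2)$ on $\cY_l(K)$, and consider $w\mapsto w-\Psi(V_2+Gw)$ on the ball of radius $2C_1\eps^3$. There $\|Gw\|_{\cX_l}\le C\eps^2$. So the derivative
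\[
 \big(D\Psi(V_2)-D\Psi(V_2+Gw)\big)G
\]
of this map has norm $\Or(\eps)$, and the map is a contraction of the ball for small $\eps$. Its fixed point gives $V=V_2+Gw$ with $\Psi(V)=0$ on $K$ and $\|V\|_{\cX_l}\le C\eps$. Since $l\geq2$ is arbitrary and $H^2$ controls the maximum, $U^\eps=U+V$ proves Theorem~\ref{theoGlobal}. \qed

\begin{rmk}\label{remPath}
Let $U_t$, $t\in[0,1]$, be a path of lifts which is continuous in $C^\infty(\Omega)$ and satisfies {\rm(E)} throughout or {\rm(H)} throughout. Then all constants above are uniform in $t$. In the argument by contradiction one lets $t$ depend on $\eps$ and passes to a convergent subsequence. For fixed $\eps$ the right inverses and the fixed point depend continuously on $t$, and so does $U_t^\eps$. If $\Phi^\eps(U_t)=0$, the construction returns $U^\eps_t=U_t$.
\end{rmk}

\section{Convergence of the foldings and proofs of Theorems~\ref{theoPara} and~\ref{theoGen}}\label{secProofs}

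Let $U$ be the lift of $y$. By Lemma~\ref{lemConsist} it solves the limit of the folding system. Suppose that $U^\eps$ solves the folding system on a neighborhood of $K$. As $\Lambda$ is invertible, $\cE=0$ there. For small $\eps$ this includes the equations of all edges of triangles which meet $\eps^{-1}K$. So~\eqref{eq:p} defines an $\eps$-folding over $K$. Away from $K$ we extend it arbitrarily.

\begin{proof}[Proof of Theorem~\ref{theoGen}]
Since $\dot g\ne0$, some $\xi$ satisfies~\eqref{eq:nonchar}. So $\det A(x_0;\cdot)\not\equiv0$ at every point $x_0$, and part~(a) follows from Theorem~\ref{theoCK}.

The hypothesis of part~(b) is (E). Theorem~\ref{theoGlobal}, applied to a compact neighborhood of $K$, gives the approximating foldings. If $\Omega$ is star-shaped with respect to $x_0$, set
\[
 y_t(x)=y(x_0)+\frac1t\big(y(x_0+t(x-x_0))-y(x_0)\big),\qquad 0<t\le1 .
\]
This is an effective surface with parameter $\theta(x_0+t(x-x_0))$. As $t\to0$ it converges in $C^\infty(\Omega)$ to an affine map. The lift of this map describes a periodic state and solves the folding system exactly. Remark~\ref{remPath} gives the path of foldings.
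\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoPara}]
The function $c(\theta(x))$ does not vanish and so has constant sign. If it is positive, (H) holds. If it is negative, then $\dot g$ is definite by Lemma~\ref{lemPara}, and
\[
 \Box(e^{i\vartheta})=-4\sin^2(\vartheta_1/2)-4|c|\sin^2(\vartheta_2/2)
\]
vanishes only for $e^{i\vartheta}=(1,1)$. By Lemmas~\ref{lemSymbol} and~\ref{lemFactor} there is no Bloch flex, so (E) holds. In both cases we conclude from Theorem~\ref{theoGlobal} and Remark~\ref{remPath} as in the previous proof.
\end{proof}

\begin{rmk}
The effective equations are also necessary. Suppose that the functions $U^\eps$ of some $\eps$-foldings converge locally uniformly, with their difference quotients up to order two, to a smooth $U=(y,\eta)$ with $(\partial_1y,\partial_2y,\eta)\in\cM$. Then $\Phi^0(U)=0$, and $y$ is an effective surface by Lemma~\ref{lemConsist}. In this sense the Miura surfaces are precisely the smooth limits of exact foldings of the Miura-ori.
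\end{rmk}

\begin{rmk}
Near a state with $c=1$ the stability condition of the five-point wave operator fails or becomes marginal in both coordinate directions. For surfaces which pass through such a state we have proved only the local statement for analytic surfaces, Theorem~\ref{theoGen}~(a). We do not know whether Theorem~\ref{theoPara} remains true for them.
\end{rmk}

\end{document}
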